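\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Theorem}{Theorem}[section]
\newenvironment{Proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf A short proof of asymptotic normality for an instrumental variable estimator of dynamic treatment effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beyhum, Centorrino, Florens and Van Keilegom estimate the effect of an endogenous treatment time on a right-censored duration by a minimum distance method with Kaplan--Meier weights. Their main theorem states that the estimator is asymptotically normal. We give a shorter proof under their assumptions. An exact identity turns the weighted averages into an ordinary empirical process, and the estimator is then compared with a linear least squares solution. No limit theorem for the Kaplan--Meier estimator, no U-statistic and no argmax theorem is needed. The same argument gives a closed form for the asymptotic variance and the validity of the bootstrap.
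\end{abstract}

\noindent{\it Keywords:} Dynamic treatment; Instrumental variable; Censoring; Minimum distance; Bootstrap.

\section{Introduction}

A worker on sick leave may start a therapy after a week, after a month, or not at all before returning to work. Learning how the starting time $Z$ affects the length $T$ of the leave is difficult, because $Z$ is endogenous, $Z$ is seen only if it precedes $T$, and $T$ is itself censored. \citet{BCFV}, henceforth BCFV, solve this problem with an instrument $W$ and a minimum distance estimator. Their main result, Theorem 4.1, is that this estimator is asymptotically normal.

The criterion is discontinuous in the parameter and contains two estimated ingredients: the censoring weights, and the law of $W$ against which it is integrated. The original proof handles them with a uniform rate for the Kaplan--Meier estimator \citep{gill}, its i.i.d.\ representation \citep{lo}, and the central limit theorem for a U-statistic of order three. It also uses a consistency theorem and an argmax theorem, and a second series of lemmas for the bootstrap.

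The contribution of this paper is a proof that needs none of these tools. It has three parts.
\begin{itemize}
\item The error of a Kaplan--Meier weighted average equals an unweighted empirical process, up to a term involving only the largest observations. This identity, \eqref{identity} below, comes from the formula for one jump of the Kaplan--Meier estimator.
\item The function being squared in the criterion has bounded variation in the instrument. This lets us replace the empirical law of $W$ by the true one at the outset, so that no multiple sums arise.
\item What remains is a least squares problem in a fixed Hilbert space. One inequality gives the rate, and Pythagoras' theorem gives the limit.
\end{itemize}
The only external tools are three textbook facts about Donsker classes. They hold for the bootstrap as well, so one argument proves Theorems 4.1 and 4.2 of BCFV. No result of that paper is used. We also allow the censoring time to have atoms, and we do not need subjects to remain at risk at the end of the time range. The latter condition is required by the Kaplan--Meier results just cited, although it is not among the assumptions of BCFV.

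Several of the ideas are borrowed. Identities that express the error of a nonparametric maximum likelihood estimator as an empirical process are due to \citet{vdL}, and \eqref{identity} is of this kind. The function appearing in it is the augmented inverse probability weighted function of \citet{RR}, and its unbiasedness for arbitrary weights is the familiar double robustness property. Equation \eqref{SD} is the weighted form of the Kaplan--Meier estimator in \citet{SD}. The comparison with a least squares solution goes back to \citet{pollard} and \citet{PP}. Our contribution is to combine these ideas with the bounded variation argument and an elementary bound for the right tail.

Central limit theorems for a Kaplan--Meier integral of a fixed function are given by \citet{stute} and \citet{akritas}; here we also need uniformity over the parameter. Criteria of the present form without censoring are studied by \citet{BW} and \citet{DL}. \citet{BTV} prove analogous theorems for censored instrumental quantile regression, assuming that the time range ends strictly before the support of $T$ does. We know of no proof of the theorem of BCFV other than the original one.

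\medskip\noindent\textbf{Outline.} Sections 2 and 3 recall the model and its identifying equation. Section 4 defines the estimator and states the theorems, and Section 5 concludes. All proofs are in the appendix.

\section{The model}

For $z\in[0,\infty]$, let $T(z)$ be the duration under treatment at time $z$. It is a continuous random variable with hazard rate $\lambda(z,\cdot)$ and cumulative hazard $\Lambda(z,\cdot)$. The treatment time $Z$ has support $\mathcal Z\subset\R_+$, and $T=T(Z)$. The instrument $W$ is scalar, with distribution function $F_W$, and $C\in[0,\infty]$ is the censoring time. The next assumption collects Assumptions 2.1--2.3 and 3.4 of BCFV.

\begin{Assumption}\label{model}
\begin{itemize}
\item[(i)] $\lambda(z,t)=\lambda(z',t)$ whenever $t\le\min(z,z')$.
\item[(ii)] $U=\Lambda(z,T(z))$ does not depend on $z$, and $\lambda(z,\cdot)$ is continuous on $[0,z)$ and on $[z,\infty)$.
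\item[(iii)] $W$ is independent of $U$.
\item[(iv)] $C$ is independent of $(U,Z,W)$.
\end{itemize}
\end{Assumption}

Let $\varphi_1(z,\cdot)$ be the inverse of $\Lambda(z,\cdot)$ on the support of $T(z)$, and let $\varphi_0=\varphi_1(\infty,\cdot)$. Thus $T=\varphi_1(Z,U)$, and $C$ is independent of $X=(T,Z,W)$. Put $D=I(Z\le T)$, $Y=\min(T,C)$ and $\delta=I(T\le C)$. The data are $n$ independent copies of $(Y,\delta,\min(Z,Y),I(Z\le Y),W)$. We write $S(t)=P(T>t)$ and $G(t)=P(C\ge t)$, and $c_0$ for the upper end of the support of $C$.

\section{Identification}

Fix $u\ge0$. For a number $\phi_0$ and a function $\phi_1$ on $\mathcal Z$, consider the equation
\begin{equation}\label{ideq}
P(T\le\phi_0,D=0,W\le w)+P(T\le\phi_1(Z),D=1,W\le w)=(1-e^{-u})F_W(w)\quad\text{for all }w.
\end{equation}

\begin{Theorem}\label{thid}
Under Assumption \ref{model}, $U$ is unit exponential and
$$(1-D)I(T\le\varphi_0(u))+DI(T\le\varphi_1(Z,u))=I(U\le u)\quad\text{a.s.}$$
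In particular, $(\varphi_0(u),\varphi_1(\cdot,u))$ solves \eqref{ideq}.
\end{Theorem}

A pair $(\phi_0,\phi_1)$ induces the function $\phi(z)=\phi_0I(z>\phi_0)+\phi_1(z)I(z\le\phi_0)$. The regression function $\varphi(\cdot,u)$ is the one induced by the true pair. It is \emph{globally identified} if every solution of \eqref{ideq} with bounded $\phi_1$ satisfies $\phi(Z)=\varphi(Z,u)$ a.s.

\section{Estimation}

\subsection{The estimator}

Let $(\varphi_{\theta0},\varphi_{\theta1})$, $\theta\in\Theta\subset\R^K$, be a parametric family that equals $(\varphi_0,\varphi_1)$ at $\theta_*$. Let $\varphi_\theta(\cdot,u)$ be the induced functions, and put
$$f_{\theta u}=(1-D)I(T\le\varphi_{\theta0}(u))+DI(T\le\varphi_{\theta1}(Z,u)).$$
This variable is observed when $\delta=1$. Write $P$ for the law of $(X,C)$, $P_n$ for its empirical version, and $Pg=\int g\,dP$. The Kaplan--Meier estimator of $G$ and the weighted average of a function $f$ of $X$ are
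$$\widehat G(t)=\prod_{s<t}\Big(1-\frac{P_n(Y=s,\delta=0)}{P_n(Y\ge s)}\Big),\qquad \widehat Pf=P_n\Big[\frac{\delta f}{\widehat G(Y)}\Big].$$
The discrepancy in \eqref{ideq} and its estimator are
\begin{align*}
M_\theta(u,w)&=P[f_{\theta u}I(W\le w)]-(1-e^{-u})F_W(w),\\
\widehat M_\theta(u,w)&=\widehat P[f_{\theta u}I(W\le w)]-(1-e^{-u})P_n(W\le w).
\end{align*}
Fix a grid $0\le u_1<\dots<u_m$ and weights $\pi_j=p(u_j)/m$. Define
$$L(\theta)=\sum_{j=1}^m\pi_jP[M_\theta(u_j,W)^2],\qquad \widehat L(\theta)=\sum_{j=1}^m\pi_jP_n[\widehat M_\theta(u_j,W)^2],\qquad\widehat\theta\in\argmin_{\theta\in\Theta}\widehat L(\theta).$$

\subsection{Asymptotic normality}

The next two assumptions are those with the same numbers in BCFV.

\begin{Assumption}\label{ident}
\begin{itemize}
\item[(i)] Each $\varphi(\cdot,u_j)$ is globally identified.
\item[(ii)] $\tau:=\sup_{\theta\in\Theta,z\in\mathcal Z}\max\{\varphi_{\theta0}(u_m),\varphi_{\theta1}(z,u_m)\}<c_0$.
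\item[(iii)] If $\varphi_\theta(\cdot,u_j)$ and $\varphi_{\theta'}(\cdot,u_j)$ agree for every $j$, then $\theta=\theta'$.
\end{itemize}
\end{Assumption}

\begin{Assumption}\label{reg}
\begin{itemize}
\item[(i)] $\theta_*$ lies in the interior of $\Theta$.
\item[(ii)] $\Theta$ is compact.
\item[(iii)] $M_\theta(u,w)$ has three derivatives in $\theta$, and the third is bounded uniformly in $(u,w,\theta)$.
\item[(iv)] $\nabla^2L(\theta_*)$ is positive definite.
\item[(v)] For each $u$, the classes $\{I(T\le\varphi_{\theta0}(u))\}_{\theta\in\Theta}$ and $\{I(T\le\varphi_{\theta1}(Z,u))\}_{\theta\in\Theta}$ are Donsker.
\item[(vi)] For each $u$ there is a constant $C_u$ such that $|\varphi_{\theta0}(u)-\varphi_0(u)|$ and $|\varphi_{\theta1}(z,u)-\varphi_1(z,u)|$ are at most $C_u|\theta-\theta_*|$ for all $\theta$ and $z$.
\item[(vii)] Given $(Z,D)$, the duration $T$ has a uniformly bounded density.
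\end{itemize}
\end{Assumption}

We make explicit three conventions that the original proof also relies on. First, the weights $\pi_j$ are positive. Second, $\varphi_{\theta0}$ and $\varphi_{\theta1}(z,\cdot)$ are nondecreasing, like the functions they model, so that every $f_{\theta u_j}$ vanishes when $T>\tau$. Third, agreement in Assumption \ref{ident}(iii) means almost sure agreement at $Z$. BCFV write it for all $z$, but they combine it with (i), which yields only almost sure agreement. This reading is necessary, since the data cannot separate two models that differ only on a null set.

Some notation is needed to describe the limit. Let $f$ be a bounded function of $X$ that vanishes when $T>\tau$. Put $q_f(s)=E[f\mid T>s]$, with $q_f(s)=0$ if $S(s)=0$. For a bounded, nondecreasing, left-continuous $\alpha$ with $\alpha(0)=1$, define
\begin{equation}\label{psi}
\psi_{f,\alpha}=\alpha(Y)\{\delta f+(1-\delta)q_f(Y)\}-\int_{[0,Y)}q_f\,d\alpha .
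\end{equation}
Let $a(t)=1/G(\min(t,\tau))$, which is bounded because $\tau<c_0$. Let $\dot M$ be the gradient of $M_\theta$ at $\theta_*$, and set
\begin{gather*}
J=\sum_j\pi_jP[(\dot M\dot M^\top)(u_j,W)],\qquad A_j(w)=P[\dot M(u_j,W)I(W\ge w)],\\
f_*=\sum_j\pi_jf_{\theta_*u_j}A_j(W),\qquad g_*=\sum_j\pi_j(1-e^{-u_j})A_j(W),\qquad\zeta=\psi_{f_*,a}-g_*,
\end{gather*}
where \eqref{psi} is applied to each coordinate of $f_*$.

\begin{Theorem}\label{AN}
Under Assumptions \ref{model}, \ref{ident} and \ref{reg},
$$\sqrt n(\widehat\theta-\theta_*)\xrightarrow{d}\mathcal N(0,\Sigma),\qquad\Sigma=J^{-1}P[\zeta\zeta^\top]J^{-1}.$$
\end{Theorem}

\subsection{Bootstrap}

Let $\widehat\theta_b$ be the estimator computed from $n$ observations drawn with replacement from the sample, and let $P^*$ denote probability given the sample.

\begin{Theorem}\label{boot}
Under the same assumptions, the conditional law of $\sqrt n(\widehat\theta_b-\widehat\theta)$ converges weakly to $\mathcal N(0,\Sigma)$ in probability. Moreover, $\Sigma$ is nonsingular and
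$$\sup_{t\in\R^K}\big|P^*(\sqrt n(\widehat\theta_b-\widehat\theta)\le t)-P(\sqrt n(\widehat\theta-\theta_*)\le t)\big|=o_P(1).$$
\end{Theorem}

\section{Concluding remarks}

Censoring enters the proof only through Lemma \ref{KM}, which does not involve the treatment model and can be used for other Kaplan--Meier weighted estimators. The bounded variation argument uses the fact that $W$ is scalar, as it is in BCFV; it would be of interest to adapt it to several instruments. We have not revisited the completeness conditions of BCFV, which serve to verify Assumption \ref{ident}(i) and are not part of the theorems proved here.

\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\numberwithin{equation}{section}

\bigskip\noindent{\Large\bf Appendix}

\medskip\noindent
For functions of $(u,w)$ we write $\langle g,g'\rangle=\sum_j\pi_jP[(gg')(u_j,W)]$, $\|g\|^2=\langle g,g\rangle$ and $\|g\|_\infty=\max_j\sup_w|g(u_j,w)|$. Thus $L(\theta)=\|M_\theta\|^2$. The norm of $L^2(P)$ is $\|\cdot\|_2$.

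\section{Proofs of identification results}

\subsection{Proof of Theorem \ref{thid}}

The variable $e^{-U}$ is the survival function of the continuous variable $T(z)$ evaluated at $T(z)$, so it is uniform. We have $U=\Lambda(Z,T)$ and $u=\Lambda(Z,\varphi_1(Z,u))$, and $\Lambda(Z,\cdot)$ is nondecreasing. Hence $I(T\le\varphi_1(Z,u))=I(U\le u)$ outside the null event $\{U=u\}$. When $D=0$, Assumption \ref{model}(i) gives $U=\Lambda(\infty,T)$, and the same argument applies to $\varphi_0$. Equation \eqref{ideq} follows because $U$ and $W$ are independent. \hfill$\Box$

\subsection{The population criterion}

\begin{Lemma}\label{pop}
Under the assumptions of Theorem \ref{AN}, there are constants $\kappa,c>0$ such that, for $\theta=\theta_*+h\in\Theta$:
\begin{itemize}
\item[(i)] $P|f_{\theta u_j}-f_{\theta_*u_j}|\le\kappa|h|$ for all $j$, and $\|M_\theta\|_\infty\le\kappa|h|$;
\item[(ii)] $\dot M$ is bounded, $\|M_\theta-h^\top\dot M\|_\infty=O(|h|^2)$ as $h\to0$, and $J$ is positive definite;
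\item[(iii)] $\|M_\theta\|^2\ge c|h|^2$.
\end{itemize}
\end{Lemma}

\begin{Proof}
By Theorem \ref{thid}, $M_\theta(u,w)=P[(f_{\theta u}-f_{\theta_*u})I(W\le w)]$. The two indicators differ only if $T$ falls in an interval of length at most $C_u|h|$ determined by $(Z,D)$. So (i) follows from Assumption \ref{reg}(vii).

Since $|M_\theta|\le1$ and its third derivative is bounded, its second-order Taylor polynomial at $\theta_*$ is bounded on a fixed ball, uniformly in $(u,w)$. Its coefficients are therefore uniformly bounded, which gives the first two claims of (ii). Consequently $L(\theta)=h^\top Jh+O(|h|^3)$. This shows that $J=\frac12\nabla^2L(\theta_*)$ and proves (iii) near $\theta_*$.

As $L$ is continuous and $\Theta$ is compact, it remains to show that $L(\theta)=0$ forces $\theta=\theta_*$. For a bounded random variable $k$,
\begin{equation}\label{null}
P[kI(W\le w)]=0\text{ for $F_W$-almost all }w\quad\Longrightarrow\quad P[kI(W\le w)]=0\text{ for all }w.
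\end{equation}
Indeed, if $F_W(w)>0$ and $\epsilon>0$, the points $w'\le w$ with $P(w'<W\le w)<\epsilon$ have positive $F_W$-measure. Hence $L(\theta)=0$ implies that $(\varphi_{\theta0}(u_j),\varphi_{\theta1}(\cdot,u_j))$ solves \eqref{ideq} for each $j$. Assumption \ref{ident} then gives $\theta=\theta_*$.
\end{Proof}

\section{Proof of Theorem \ref{AN}}\label{secAN}

The main argument is in Section \ref{main}. It uses one lemma on the censoring weights, proved in Section \ref{secKM}.

Throughout, $Q$ is either $P_n$ or the empirical measure $P_{bn}$ of the bootstrap sample, and all quantities with a hat are computed from $Q$. The symbols $O_P$ and $o_P$ refer to the joint law of the data and the resampling, in outer probability. A random function is held fixed when it is integrated. Let $\mathcal V_B$ be the set of functions on $\R$ whose supremum norm and total variation are at most $B$. We use the following facts; the numbers refer to \citet{VW}.

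\begin{itemize}
\item[(E1)] Subclasses, finite unions and pairwise sums of $L^2(P)$-bounded Donsker classes are Donsker. So are pairwise products of uniformly bounded Donsker classes (Theorem 2.10.1, Examples 2.10.7 and 2.10.8).
\item[(E2)] If $V$ is a real random variable and $0\le\xi\in L^2(P)$, then $\{\xi v(V):v\in\mathcal V_B\}$ is Donsker. This is the bracketing bound for monotone functions, applied under the measure $\xi^2dP$ (Theorems 2.7.5 and 2.5.6).
\item[(E3)] If $\mathcal G$ is a uniformly bounded Donsker class and $\epsilon_n=o_P(1)$, then for both choices of $Q$,
$$\sup_{g\in\mathcal G}|(Q-P)g|=O_P(n^{-1/2}),\qquad\sup_{g,g'\in\mathcal G:\ \|g-g'\|_2\le\epsilon_n}|(Q-P)(g-g')|=o_P(n^{-1/2}).$$
This holds because $\sqrt n(P_n-P)$ and $\sqrt n(P_{bn}-P_n)$ converge weakly to a tight Brownian bridge (Section 2.1.2 and Theorem 3.6.1).
\end{itemize}

\subsection{Main proof}\label{main}

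\step{Step 1: Replacing the empirical law of $W$.}
The functions $f_{\theta u_j}I(W\le w)$ and their differences form a bounded Donsker class, by Assumption \ref{reg}(v), (E1) and (E2). Lemma \ref{KM}(i) and (E3) give
$$\Delta:=\sup_{\theta\in\Theta}\|\widehat M_\theta-M_\theta\|_\infty=O_P(n^{-1/2}).$$
They also give $\widehat PI(T\le\tau)\le2$ with probability tending to one. On that event, each $\widehat M_\theta(u_j,\cdot)$ is a difference of two nondecreasing functions with values in $[0,2]$. Hence $v_{\theta j}=\widehat M_\theta(u_j,\cdot)^2/\|\widehat M_\theta\|_\infty$, with $0/0=0$, belongs to $\mathcal V_8$ and is bounded by $\|\widehat M_\theta\|_\infty$. Since
$$\widehat L(\theta)-\|\widehat M_\theta\|^2=\|\widehat M_\theta\|_\infty\sum_j\pi_j(Q-P)v_{\theta j}(W),$$
(E2) and (E3) show that, for any random sequence $\theta\in\Theta$,
\begin{equation}\label{swap}
\widehat L(\theta)-\|\widehat M_\theta\|^2=\begin{cases}\|\widehat M_\theta\|_\infty\,O_P(n^{-1/2})&\text{always,}\\ o_P(n^{-1})&\text{if }\|\widehat M_\theta\|_\infty=O_P(n^{-1/2}).\end{cases}
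\end{equation}

\step{Step 2: Rate of convergence.}
Let $\widehat h=\widehat\theta-\theta_*$. Since $M_{\theta_*}=0$, we have $\widehat L(\widehat\theta)\le\widehat L(\theta_*)=O_P(n^{-1})$. Also $\|\widehat M_{\widehat\theta}\|_\infty\le\kappa|\widehat h|+\Delta$. By Lemma \ref{pop}(iii) and \eqref{swap},
$$c|\widehat h|^2\le\|M_{\widehat\theta}\|^2\le2\|\widehat M_{\widehat\theta}\|^2+O_P(n^{-1})\le O_P(n^{-1/2})|\widehat h|+O_P(n^{-1}).$$
Thus $\widehat h=O_P(n^{-1/2})$.

\step{Step 3: Comparison with least squares.}
Let $\theta=\theta_*+h\in\Theta$ be random, with $h=O_P(n^{-1/2})$. By Lemmas \ref{pop}(i)--(ii) and \ref{KM}(ii), uniformly in $j$ and $w$,
\begin{align*}
(\widehat M_\theta-\widehat M_{\theta_*})(u_j,w)&=M_\theta(u_j,w)+(\widehat P-P)[(f_{\theta u_j}-f_{\theta_*u_j})I(W\le w)]\\
&=h^\top\dot M(u_j,w)+o_P(n^{-1/2}).
\end{align*}
The function $h\mapsto\|\widehat M_{\theta_*}+h^\top\dot M\|$ is minimized at $\widetilde h=-J^{-1}\langle\dot M,\widehat M_{\theta_*}\rangle=O_P(n^{-1/2})$. So \eqref{swap} and Pythagoras' theorem give
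$$\widehat L(\theta_*+h)=\|\widehat M_{\theta_*}+\widetilde h^\top\dot M\|^2+(h-\widetilde h)^\top J(h-\widetilde h)+o_P(n^{-1}).$$
Apply this to $\widehat h$ and to $\widetilde h$; the latter is admissible with probability tending to one because $\theta_*$ is interior. The inequality $\widehat L(\theta_*+\widehat h)\le\widehat L(\theta_*+\widetilde h)$ then yields $\widehat h=\widetilde h+o_P(n^{-1/2})$.

\step{Step 4: Conclusion.}
By Fubini's theorem, $\langle\dot M,\widehat M_{\theta_*}\rangle=\widehat Pf_*-Qg_*$. Lemma \ref{KM}(iii), applied to the coordinates of $f_*$, gives
\begin{equation}\label{linear}
\widehat\theta-\theta_*=-J^{-1}Q\zeta+o_P(n^{-1/2}).
\end{equation}
The vector $\zeta$ is bounded, and $P\zeta=Pf_*-Pg_*=0$ by Theorem \ref{thid}. Take $Q=P_n$ and apply the central limit theorem. \hfill$\Box$

\subsection{A lemma on the censoring weights}\label{secKM}

\begin{Lemma}\label{KM}
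Suppose that $T$ has a density, $C$ is independent of $X$, and $G(\tau)>0$. Let $\mathcal F$ be a uniformly bounded Donsker class of functions of $X$ that vanish when $T>\tau$. Then:
\begin{itemize}
\item[(i)] $\sup_{f\in\mathcal F}|\widehat Pf-Pf|=O_P(n^{-1/2})$;
\item[(ii)] $\sup_{f\in\mathcal F:\ \|f\|_2\le\epsilon_n}|\widehat Pf-Pf|=o_P(n^{-1/2})$ whenever $\epsilon_n=o_P(1)$;
\item[(iii)] for each $f\in\mathcal F$, $P\psi_{f,a}=Pf$ and $\widehat Pf=Q\psi_{f,a}+o_P(n^{-1/2})$.
\end{itemize}
\end{Lemma}

\begin{Proof}
We may assume that $0\in\mathcal F$ and that $|f|\le1$ for all $f\in\mathcal F$. Let $\mathcal A_B$ be the set of nondecreasing, left-continuous $\alpha$ with $\alpha(0)=1$ and $\alpha\le B$. Let $\widehat\tau$ be the smaller of $\tau$ and the largest $Y$ in the sample, and put $\widehat a(t)=1/\widehat G(\min(t,\widehat\tau))$. Then $\widehat Pf=Q[\delta f\widehat a(Y)]$.

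\step{Step 1: The identity.}
Let $\alpha\in\mathcal A_B$. By the independence of $C$ and $X$,
\begin{equation}\label{cond}
P[(1-\delta)\alpha(Y)q_f(Y)]=P[(1-\delta)\alpha(Y)f],\qquad P[q_f(s)I(Y>s)]=P[fI(Y>s)].
\end{equation}
So $q_f$ can be replaced by $f$ when we integrate \eqref{psi}, and
$$P\psi_{f,\alpha}=P\Big[f\Big\{\alpha(Y)-\int_{[0,Y)}d\alpha\Big\}\Big]=Pf\qquad\text{for every }\alpha.$$
Almost surely, no censored observation is tied with an uncensored one, and the bootstrap sample inherits this property. The definition of $\widehat G$ therefore gives
\begin{equation}\label{jump}
Q(Y>s)\{\widehat a(s+)-\widehat a(s)\}=\widehat a(s)\,Q(Y=s,\delta=0),\qquad s<\widehat\tau.
\end{equation}
Multiply by $q_f(s)$ and sum over $s<\widehat\tau$. This shows that the two terms of \eqref{psi} containing $q_f$ cancel in $Q\psi_{f,\widehat a}$, except for censored observations with $Y\ge\widehat\tau$. As $q_f=0$ on $[\tau,\infty)$, we obtain
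\begin{equation}\label{identity}
\widehat Pf-Pf=(Q-P)\psi_{f,\widehat a}-Q\big[(1-\delta)\widehat a(Y)q_f(Y)I(Y=\widehat\tau<\tau)\big].
\end{equation}

\step{Step 2: The right tail.}
Let $r(s)=nQ(Y>s)$ and
$$\Gamma=nQ\Big[\frac{(1-\delta)I(Y<\tau)}{1+r(Y)}\Big].$$
The last term of \eqref{identity} is at most $\widehat a(\tau)\Gamma/n$ in absolute value. Since $r(s)\ge1$ for $s<\widehat\tau$, \eqref{jump} and $\log(1+x)\le x$ give $\log\widehat a(\tau)\le2\Gamma$.

If $N$ is binomial with parameters $n-1$ and $p$, then
$$E\frac1{1+N}=\frac{1-(1-p)^n}{np}\le\min\Big(1,\frac1{np}\Big)\le\frac2{1+np},$$
and the bounds also hold for $p=0$. Condition on one observation and apply this to the number of observations beyond it. For $Q=P_n$, using $P(Y>s)\ge S(s)G(\tau)$ for $s<\tau$, we get
$$E\Gamma\le\frac1{G(\tau)}P\Big[\frac{I(C<T)}{S(C)}\Big]\le\frac1{G(\tau)}.$$
For $Q=P_{bn}$, the last binomial bound shows that the conditional mean of $\Gamma$ is at most twice its value in the original sample. In both cases $\Gamma=O_P(1)$. Hence
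\begin{equation}\label{clean}
\widehat a(\tau)=O_P(1),\qquad\sup_{f\in\mathcal F}|\widehat Pf-Pf-(Q-P)\psi_{f,\widehat a}|=O_P(n^{-1}).
\end{equation}

\step{Step 3: Proof of (i) and (ii).}
The class $\{\psi_{f,\alpha}:f\in\mathcal F,\alpha\in\mathcal A_B\}$ is bounded by $2B$. To see that it is Donsker, put $\xi=(1-\delta)S(Y)^{-1/4}$ and $v_f=S^{1/4}q_f$, and write
$$\psi_{f,\alpha}=\delta f\alpha(Y)+\xi\,(\alpha v_f)(Y)-\int_{[0,Y)}q_f\,d\alpha.$$
We have $P\xi^2\le P[S(T)^{-1/2}]=2$. Differentiating $v_f(s)=S(s)^{-3/4}P[fI(T>s)]$ gives $|v_f'|\le\frac74S^{-3/4}|S'|$ almost everywhere on $\{S>0\}$. So $v_f$ has variation at most $7$, and $\alpha v_f\in\mathcal V_{8B}$. The integral is a function of $Y$ in $\mathcal V_B$. The claim follows from (E1) and (E2).

Next, $q_f^2\le q_{f^2}$, so \eqref{cond} applied to $f^2$ shows that $\delta f+(1-\delta)q_f(Y)$ and $q_f(s)I(Y>s)$ have $L^2(P)$ norm at most $\|f\|_2$. By Minkowski's inequality, $\|\psi_{f,\alpha}\|_2\le2B\|f\|_2$. By \eqref{clean}, $\widehat a\in\mathcal A_B$ with probability arbitrarily close to one when $B$ is large. Statements (i) and (ii) now follow from \eqref{clean} and (E3).

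\step{Step 4: Proof of (iii).}
Let $t\le\tau$ with $S(t)>0$. Then $t\le\widehat\tau$ with probability tending to one. On this event, summing \eqref{jump} over $s<t$ gives
\begin{equation}\label{SD}
\widehat a(t)\,Q(Y\ge t)=1-\widehat PI(T<t).
\end{equation}
By (i), applied to the function $I(T<t)$, we get $\widehat a(t)\to S(t)/\{S(t)G(t)\}=a(t)$ in probability. Both functions are constant after $\tau$, so this convergence holds for every $t$ with $S(t)>0$.

If $S(y)>0$, then $q_f$ is continuous on $[0,y]$. Approximating it uniformly by step functions shows that $\int_{[0,y)}q_f\,d\widehat a\to\int_{[0,y)}q_f\,da$ in probability. Since $S(Y)>0$ a.s., it follows that $\psi_{f,\widehat a}\to\psi_{f,a}$ in probability at $P$-almost every point. Bounded convergence on the events $\{\widehat a(\tau)\le B\}$ gives $\|\psi_{f,\widehat a}-\psi_{f,a}\|_2=o_P(1)$. By (E3), we may replace $\widehat a$ by $a$ in \eqref{clean} for this $f$, at a cost $o_P(n^{-1/2})$. As $P\psi_{f,a}=Pf$ by Step 1, this proves (iii).
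\end{Proof}

\section{Proof of Theorem \ref{boot}}

Subtracting the two versions of \eqref{linear} gives
$$\sqrt n(\widehat\theta_b-\widehat\theta)=-J^{-1}\sqrt n(P_{bn}-P_n)\zeta+o_P(1).$$
By Markov's inequality, the remainder also tends to zero under $P^*$, in probability. Since $\zeta$ is bounded, Lindeberg's theorem applies conditionally on the sample and gives the first claim. The uniform statement follows from P\'olya's theorem once $\Sigma$ is shown to be nonsingular.

The product rule applied to $aG=1$ gives $P(C>s)\,da(s)=a(s)P(C\in ds)$ on $[0,\tau)$. So the two terms of $\psi_{f,a}$ containing $q_f$ have the same conditional mean given $X$, and $E[\psi_{f,a}\mid X]=f$. If $v\in\R^K$ satisfies $v^\top\zeta=0$ a.s., it follows that
$$\sum_j\pi_j\{I(U\le u_j)-1+e^{-u_j}\}\,v^\top A_j(W)=0\quad\text{a.s.}$$
The variable $U$ is exponential and independent of $W$, so each jump of this step function of $U$ must vanish. That is, $v^\top A_j(W)=0$ a.s.\ whenever $u_j>0$. By \eqref{null}, applied to $-W$, we get $v^\top\dot M(u_j,W)=0$ a.s. This also holds if $u_j=0$, because $M_\theta(0,w)\ge0$ is minimal at the interior point $\theta_*$. Hence $v^\top Jv=0$, and $v=0$. \hfill$\Box$

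\end{document}
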